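\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cum}{\operatorname{Cum}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title[Decorrelation uniformly in the order]{Decorrelation of translated measures, uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
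Let $\Lambda_B$ be the lattice attached to a random real matrix $B$. Bj\"orklund, Fregoli and Gorodnik showed that its diagonal translates $a(t_1)\Lambda_B,\ldots,a(t_r)\Lambda_B$ decorrelate exponentially in the smallest distance between the parameters, with an exponent that deteriorates as $r$ grows. We prove such an estimate for H\"older functions, with an exponent independent of $r$ and a constant linear in $r$. We also prove that the joint cumulants decay exponentially in the \emph{largest} distance between the parameters, with an explicit exponent independent of $r$ and a constant $C^r r!$. Neither the largest distance nor the factorial can be improved.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $m,n\ge1$ and put $d:=m+n$. A real $(m\times n)$-matrix $B$ determines the point
$$
\Lambda_B:=\{(p+Bq,q):\,p\in\bZ^m,\ q\in\bZ^n\}
$$
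of the space $X$ of unimodular lattices in $\bR^d$. Weighted and multiplicative approximation properties of $B$ can be read off from the lattices $a(t)\Lambda_B$, where
$$
a(t):=\operatorname{diag}\big(e^{t^{(1)}},\ldots,e^{t^{(m)}},e^{-t^{(m+1)}},\ldots,e^{-t^{(d)}}\big).
$$
Here $t$ lies in the cone $A^+$ of vectors with non-negative coordinates in
$$
A:=\big\{t\in\bR^d:\,t^{(1)}+\cdots+t^{(m)}=t^{(m+1)}+\cdots+t^{(d)}\big\}.
$$
For random $B$, limit theorems in Diophantine approximation rest on the approximate independence of these lattices (see \cite{BG1,BFG2}). We ask how this independence depends on the number of lattices involved.

Let $\mu$ be the invariant probability measure on $X$, and let $\nu$ be the Lebesgue probability measure on the torus $Y\subset X$ formed by the lattices $\Lambda_B$. With $\|\cdot\|$ the maximum norm, we write
$$
\Delta:=\min_{s\ne s'}\|t_s-t_{s'}\|\quad\hbox{and}\quad D:=\max_{s,s'}\|t_s-t_{s'}\|
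$$
for the separation and the diameter of a tuple $t_1,\ldots,t_r\in A$. We also set $\lfloor t\rfloor:=\min_p t^{(p)}$. A single translate was treated in \cite{KM2}:

\begin{theorem}[Kleinbock, Margulis]\label{th:km}
There is $\delta_0>0$ such that for $\varphi\in C_c^\infty(X)$ and $t\in A^+$,
$$
\int_Y\varphi\circ a(t)\,d\nu=\int_X\varphi\,d\mu+O_\varphi\big(e^{-\delta_0\lfloor t\rfloor}\big).
$$
\end{theorem}

Versions for several translates were found by Shi \cite{Shi}, when the successive differences of the parameters lie deep inside $A^+$, and by Bj\"orklund and Gorodnik \cite{BG2}, when the parameters themselves do. The first estimate that is effective on the whole cone is \cite[Theorem~1.4]{BFG}:

\begin{theorem}[Bj\"orklund, Fregoli, Gorodnik]\label{th:bfg}
For every $r\ge2$ there are $\ell\ge1$ and $\eta_r>0$ such that for $\varphi_1,\ldots,\varphi_r\in C_c^\infty(X)$ and $t_1,\ldots,t_r\in A^+$,
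$$
\int_Y\prod_{s=1}^r\varphi_s\circ a(t_s)\,d\nu=\prod_{s=1}^r\int_Y\varphi_s\circ a(t_s)\,d\nu+O_r\Big(e^{-\eta_r\Delta}\prod_{s=1}^r\|\varphi_s\|_{C^\ell}\Big).
$$
\end{theorem}

The exponent $\eta_r$ given by the proof tends rapidly to zero as $r\to\infty$. A loss with $r$ also occurs for the measure $\mu$, in the multiple mixing theorem of Bj\"orklund, Einsiedler and Gorodnik \cite{BEG}. Wang \cite{W} recently removed it for actions of rank one. In higher rank her exponent is proportional to $1/(r-1)$.

Our first result removes the loss in Theorem \ref{th:bfg}. For $0<\theta\le1$, let $\|\cdot\|_{(\theta)}$ denote the norm \eqref{eq:holder} on the space of bounded $\theta$-H\"older functions on $X$. No assumption is made on supports.

\begin{theorem}\label{th:A}
There are $C,\eta>0$, depending only on $m$ and $n$, such that for all $r\ge2$, $0<\theta\le1$, bounded $\theta$-H\"older functions $\varphi_1,\ldots,\varphi_r$ on $X$, and $t_1,\ldots,t_r\in A^+$,
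$$
\left|\int_Y\prod_{s=1}^r\varphi_s\circ a(t_s)\,d\nu-\prod_{s=1}^r\int_Y\varphi_s\circ a(t_s)\,d\nu\right|
\le Ce^{-\eta\theta\Delta}\sum_{s=1}^r\|\varphi_s\|_{(\theta)}\prod_{s'\ne s}\|\varphi_{s'}\|_\infty.
$$
\end{theorem}

This estimate says nothing once two parameters are close. The quantity that should stay small in that case is the joint cumulant
$$
\Cum_\rho(F_1,\ldots,F_r):=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{S\in\mathcal P}\int\prod_{s\in S}F_s\,d\rho,
$$
where $\rho$ is a probability measure and $\mathcal P$ runs over the partitions of $\{1,\ldots,r\}$. Cumulants are usually estimated by splitting the tuple into well separated clusters, as in \cite{BG3}. Their separation may be as small as $D/(r-1)$, so even a uniform exponent for moments yields only $e^{-cD/r}$ in this way. Our main result is that no such loss occurs.

\begin{theorem}\label{th:B}
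There is $C>0$, depending only on $m$ and $n$, such that for all $r\ge2$, $0<\theta\le1$, bounded $\theta$-H\"older functions $\varphi_1,\ldots,\varphi_r$ on $X$, and $t_1,\ldots,t_r\in A^+$,
$$
\big|\Cum_\nu\big(\varphi_1\circ a(t_1),\ldots,\varphi_r\circ a(t_r)\big)\big|
\le(C/\theta)^r\,r!\;e^{-\theta D/(3000d^3)}\prod_{s=1}^r\|\varphi_s\|_{(\theta)}.
$$
\end{theorem}

The shape of this bound is optimal:

\begin{proposition}\label{p:sharp}
{\rm(a)} For every $r\ge2$ there is $c_r>0$ with the following property. If $\Delta$ and all $\lfloor t_s\rfloor$ exceed $1/c_r$, then there are non-zero $\varphi_1,\ldots,\varphi_r$ such that
$$
\big|\Cum_\nu\big(\varphi_1\circ a(t_1),\ldots,\varphi_r\circ a(t_r)\big)\big|\ge c_r\,e^{-2\theta D}\prod_{s=1}^r\|\varphi_s\|_{(\theta)}.
$$
{\rm(b)} In Theorem \ref{th:B}, $r!$ cannot be replaced by a sequence $K_r$ with $(K_r/r!)^{1/r}\to0$.
\end{proposition}

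We do not determine the best numerical constant in front of $\theta D$. It lies between $1/(3000d^3)$ and $2$.

\begin{example}
Let $m=2$, $n=1$, and consider the $r=k^2$ parameters $R\cdot(x,y,x+y)$ with $x,y\in\{1,\ldots,k\}$. Then $\Delta=R$ and $D=2(k-1)R$, while a shortest spanning tree has length $(k^2-1)R$. For large $R$, the supremum of the cumulant over functions of Lipschitz norm one lies between $e^{-c_1kR}$ and $e^{-c_2kR}$, with absolute $c_1,c_2>0$. In particular, one might hope for decay in the length of a spanning tree with an exponent independent of $r$, but this is false.
\end{example}

For the measure $\mu$ we obtain more. Write $a(t)=\operatorname{diag}(e^{\tau_1(t)},\ldots,e^{\tau_d(t)})$ and $\alpha_{pq}:=\tau_p-\tau_q$. Given a tuple $t_1,\ldots,t_r$, let
$$
\osc\alpha_{pq}:=\max_{s,s'}\alpha_{pq}(t_s-t_{s'}).
$$
Note that $\max_{p,q}\osc\alpha_{pq}\ge D$, because the $\tau_p$ sum to zero.

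\begin{theorem}\label{th:C}
For every $\sigma\in(0,1/2)$ there is $C_\sigma>0$ such that for all $r\ge2$, $\varphi_1,\ldots,\varphi_r\in C_b^\infty(X)$, and $t_1,\ldots,t_r\in A$,
$$
\big|\Cum_\mu\big(\varphi_1\circ a(t_1),\ldots,\varphi_r\circ a(t_r)\big)\big|
\le C_\sigma^r\,r!\;e^{-\sigma\max_{p,q}\osc\alpha_{pq}}\prod_{s=1}^r\|\varphi_s\|_{C^2}.
$$
\end{theorem}

Thus the tempered rate for two functions persists for all orders. When $d=r=2$, Maass cusp forms show that no $\sigma>1/2$ is possible.

The control on the growth in $r$ gives a rate in the central limit theorem, for sums over sets of any shape.

\begin{corollary}\label{cor:clt}
Let $\mathcal T\subset A^+$ be a $1$-separated set of $N$ points, and let $\varphi_t$, $t\in\mathcal T$, be real functions with $\|\varphi_t\|_{(\theta)}\le1$. If $\sum_{t\in\mathcal T}\varphi_t\circ a(t)$ has $\nu$-variance at least $vN$ with $v>0$, then its standardized law is within Kolmogorov distance $O_{\theta,v}(N^{-1/(4d-2)})$ of the standard normal law.
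\end{corollary}

The proof of Theorem \ref{th:B} has two parts. First, we construct a norm on functions on an $\SL_2(\bR)$-space which is contracted by the diagonal flow and tolerates multiplication by smooth functions. It lets us collect a gain from \emph{every} gap between the values of a root. Second, we pass from $\nu$ to an $\SL_2(\bR)$-invariant measure through a chain of fewer than $d$ homogeneous measures. There is no induction on $r$.

Several ingredients are borrowed. The homogeneous spaces in the chain were introduced in \cite{BFG}. Averaging along a root subgroup before applying Cauchy--Schwarz is the method of \cite{BEG,BG2}, and the thickening argument is that of \cite{KM1,KM2}. Negative fractional powers of the horocycle generator were used by Wang \cite{W}, who solved the corresponding fractional cohomological equation. Theorem \ref{th:hardy} is a variant of her result with a weaker norm on the right-hand side. Its proof uses the Casimir operator in the manner of Ratner \cite{R}, and the norm is modelled on the anisotropic spaces of hyperbolic dynamics \cite{BKL,Ts}.

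\medskip

\noindent\textbf{Organization of the paper.}
Section \ref{sec:notation} fixes notation. Section \ref{sec:mixing} contains the estimates for $\SL_2(\bR)$ and the proof of Theorem \ref{th:C}. In Section \ref{sec:compare} we compare two homogeneous measures, and in Section \ref{sec:weight} we choose the next measure of the chain. Theorems \ref{th:B} and \ref{th:A} are proved in Sections \ref{sec:proofB} and \ref{sec:proofA}. Proposition \ref{p:sharp} and Corollary \ref{cor:clt} are deduced in Section \ref{sec:last}.

\section{Basic notation}\label{sec:notation}

Unless indicated otherwise, implied constants and constants $C$ depend only on $m$ and $n$. In particular they do not depend on $r$. We write $[k]:=\{1,\ldots,k\}$, $\rho(f):=\int f\,d\rho$, and $\rho^k$ for the $k$-fold product of a measure $\rho$.

Let $G:=\SL_d(\bR)$ and $\Gamma:=\SL_d(\bZ)$, so that $X=G/\Gamma$. The Lie algebra $\fg$ carries the maximum norm of the entries. It acts on functions by $W\varphi(x):=\frac{d}{dy}\varphi(\exp(yW)x)|_{y=0}$. Let $C_b^\infty(X)$ be the space of smooth functions with bounded derivatives of all orders, and let $\|\varphi\|_{C^\ell}$ be the supremum of $\|W_1\cdots W_k\varphi\|_\infty$ over $0\le k\le\ell$ and unit vectors $W_1,\ldots,W_k$. We set
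\begin{equation}\label{eq:holder}
\|\varphi\|_{(\theta)}:=\|\varphi\|_\infty+\sup_{x\in X,\;W\ne0}\frac{|\varphi(\exp(W)x)-\varphi(x)|}{\|W\|^\theta}.
\end{equation}
Convolution with a smooth probability density supported near the identity at scale $\eps\in(0,1]$ gives $\varphi^\eps\in C_b^\infty(X)$ with
\begin{equation}\label{eq:smooth}
\|\varphi^\eps\|_\infty\le\|\varphi\|_\infty,\quad\|\varphi^\eps-\varphi\|_\infty\le\eps^\theta\|\varphi\|_{(\theta)},\quad\|\varphi^\eps\|_{C^\ell}\ll\eps^{-\ell}\|\varphi\|_\infty\quad(\ell=1,2).
\end{equation}
For $p\ne q$, let $E_{pq}$ be the elementary matrix and $u_{pq}(x):=\exp(xE_{pq})$. Then
\begin{equation}\label{eq:deriv}
\begin{gathered}
E_{pq}(\varphi\circ a(t))=e^{\alpha_{pq}(t)}(E_{pq}\varphi)\circ a(t),\\
\|\varphi\circ u_{pq}(x)\|_{C^1}\ll(1+|x|)^2\|\varphi\|_{C^1}.
\end{gathered}
\end{equation}

\medskip

Following \cite{BFG}, we call $I\subset[d]$ \emph{admissible} if it meets both $[m]$ and $[d]\setminus[m]$. For $I$ admissible or empty, put
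$$
I_\up:=[m]\setminus I\quad\hbox{and}\quad I_\dn:=([d]\setminus[m])\setminus I.
$$
With the indices listed in the order $I_\up,I,I_\dn$, define
$$
G_I:=\begin{pmatrix}\mathrm{Id}&*&*\\0&\SL_{|I|}(\bR)&*\\0&0&\mathrm{Id}\end{pmatrix}.
$$
Its Lie algebra $\fg_I$ is spanned by the traceless diagonal matrices supported on $I$ and by the $E_{pq}$ with $p\ne q$, $p\notin I_\dn$, $q\notin I_\up$. The orbit $X_I:=G_I\Gamma$ is closed and carries an invariant probability measure $\mu_I$. We have $\mu_\emptyset=\nu$ and $\mu_{[d]}=\mu$, and $G_I\subset G_J$ when $I\subset J$.

\medskip

We turn cumulants into moments by a formula of Good \cite{Good}, also attributed to Cartier. Given $r\ge2$ and a function $F$ on $X$, put
$$
\widetilde F(x_1,\ldots,x_r):=\frac1r\sum_{k=1}^re^{2\pi\mathrm ik/r}F(x_k).
$$
The group $G$ acts diagonally on $X^r$, and $F\mapsto\widetilde F$ commutes with this action.

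\begin{lemma}\label{l:good}
For a probability measure $\rho$ on $X$ and bounded $F_1,\ldots,F_r$,
$$
\Cum_\rho(F_1,\ldots,F_r)=r^{r-1}\rho^r\big(\widetilde F_1\cdots\widetilde F_r\big),
$$
and $\rho^r\big(\prod_{s\in S}\widetilde F_s\big)=0$ whenever $\emptyset\ne S\subsetneq[r]$.
\end{lemma}

\begin{proof}
Cumulants are multilinear and additive over independent vectors. So the joint cumulant of $(\widetilde F_s)_{s\in S}$ equals that of $(F_s)_{s\in S}$ times $r^{-|S|}\sum_ke^{2\pi\mathrm ik|S|/r}$. This factor is $0$ for $0<|S|<r$ and $r^{1-r}$ for $|S|=r$. It remains to expand moments in terms of cumulants.
\end{proof}

We shall use that $r^{r-1}\le e^rr!$.

\section{Mixing of all orders in intermediate homogeneous spaces}\label{sec:mixing}

We call a probability-preserving action of $\SL_2(\bR)$ on $(Z,\rho)$ \emph{tempered} if the representation on the space $L_0^2(Z)$ of functions with mean zero is tempered. For $i\ne j$, let $S_{ij}\simeq\SL_2(\bR)$ be the group generated by $u_{ij}(\bR)$ and $u_{ji}(\bR)$. The next lemma follows the proof of \cite[Theorem~3.1]{BFG}.

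\begin{lemma}\label{l:temp}
If $I$ is admissible and $i\ne j$ belong to $I$, then the action of $S_{ij}$ on $(X_I^k,\mu_I^k)$ is tempered for every $k\ge1$.
\end{lemma}

\begin{proof}
We use two classical facts. The representation on $L_0^2(\SL_2(\bR)/\SL_2(\bZ))$ is tempered, since the modular surface has no Laplace eigenvalue in $(0,1/4)$ \cite{Iw}. A unitary representation of $\SL_2(\bR)\ltimes\bR^2$ without non-zero $\bR^2$-invariant vectors is tempered on $\SL_2(\bR)$ \cite[Ch.~V, \S3.3]{HT}.

Consider the subgroups $V\subset G_I$ with Lie algebra $\bR E_{pi}+\bR E_{pj}$, $p\notin I_\dn\cup\{i,j\}$, or $\bR E_{iq}+\bR E_{jq}$, $q\notin I_\up\cup\{i,j\}$. For each of them $S_{ij}V\simeq\SL_2(\bR)\ltimes\bR^2$, so the orthogonal complement of the $V$-invariant vectors in $L_0^2(X_I)$ is tempered. Let $\mathcal H$ be the space of vectors invariant under all the groups $V$. Then $\mathcal H^\perp$ maps injectively and equivariantly to the direct sum of these complements, so it is tempered as well.

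If $|I|\ge3$, the groups $V$ generate $G_I$, and $\mathcal H=0$. If $|I|=2$, they generate the unipotent radical of $G_I$, and $\mathcal H\simeq L_0^2(\SL_2(\bR)/\SL_2(\bZ))$. This settles $k=1$. In general, $L_0^2(X_I^k)$ is a direct sum of positive tensor powers of $L_0^2(X_I)$, and these are tempered.
\end{proof}

\subsection{A Hardy inequality}

Fix $\sigma\in(0,1/2)$, on which constants in this section may depend, and a tempered action on $(Z,\rho)$. Let
$$
u(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\bar u(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad g_b:=\begin{pmatrix}e^{b/2}&0\\0&e^{-b/2}\end{pmatrix}.
$$
Let $P,Q,H$ be the skew-adjoint generators of composition with these three flows on $L^2(Z)$, and put $T_bf:=f\circ g_b$. Then $[P,H]=P$, $[Q,H]=-Q$, $[P,Q]=-2H$, and
\begin{equation}\label{eq:rel}
PT_b=e^bT_bP,\qquad QT_b=e^{-b}T_bQ,\qquad PQ=-(H^2+H+\Omega).
\end{equation}
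Here $\Omega$ is the Casimir operator, normalized so that its value on a tempered irreducible representation lies in $(-\infty,0]\cup[1/4,\infty)$. With $\langle P\rangle:=(1-P^2)^{1/2}$, we define for smooth vectors $f$
$$
\cN(f):=\|\langle P\rangle^{-\sigma}f\|_2+\|\langle P\rangle^{-\sigma}Qf\|_2.
$$
No derivative along $H$ occurs in $\cN$. This is what will allow us to iterate.

\begin{theorem}\label{th:hardy}
For every smooth vector $f\in L_0^2(Z)$,
$$
\big\||P|^{-\sigma}f\big\|_2\ll\cN(f),
$$
where the implied constant depends only on $\sigma$.
\end{theorem}

\begin{proof}
Decomposing into a direct integral, we may work in a tempered irreducible representation, where $\Omega$ is a scalar $\lambda$ and $\ker P=0$. By \eqref{eq:rel} and the Stone--von Neumann theorem, the representation space is $L^2(\bR;\mathcal K)$ for a Hilbert space $\mathcal K$, with $|P|$ acting as multiplication by $e^y$ and $T_bf(y)=f(y-b)$. Thus $H=-\partial_y$, and
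$$
\mathcal Df:=f''-f'+\lambda f=-PQf.
$$
Fix a smooth $\chi:\bR\to[0,1]$ equal to $1$ for $y\le0$ and to $0$ for $y\ge1$. Clearly $\|e^{-\sigma y}(1-\chi)f\|_2\ll\cN(f)$, so it suffices to treat $w:=\chi f$. We have
$$
\mathcal Dw=v_0+v_1',\quad\hbox{where}\quad v_0:=-\chi PQf-(\chi''+\chi')f,\quad v_1:=2\chi'f.
$$
Since $\|e^{-\sigma y}\chi PQf\|_2=\|e^{(1-\sigma)y}\chi Qf\|_2$ and $\chi'$ is supported in $[0,1]$,
$$
\|e^{-\sigma y}v_0\|_2+\|e^{-\sigma y}v_1\|_2\ll\cN(f).
$$

Let $z_\pm$ be the roots of $z^2-z+\lambda$. If $\lambda\ge1/4$, both have real part $1/2$. If $\lambda\le0$, they are real, with $z_-\le0$ and $z_+\ge1$. On the line $\operatorname{Re}z=\sigma$, both numbers $|z-z_\pm|$ are therefore at least $\min(\sigma,\frac12-\sigma)$, and the larger is at least $|z-\frac12|$. Hence
$$
|z^2-z+\lambda|\gg1+|z|\quad\hbox{for }\operatorname{Re}z=\sigma,
$$
uniformly in $\lambda$. By Plancherel's theorem, the equation $\mathcal D\tilde w=v_0+v_1'$ has a solution with $\|e^{-\sigma y}\tilde w\|_2\ll\cN(f)$.

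The difference $w-\tilde w$ solves the homogeneous equation. It lies in $e^{\sigma y}L^2$ on $(0,\infty)$, which excludes the exponents with real part at least $1/2$. It lies in $L^2$ on $(-\infty,0)$, which excludes an exponent $z_-\le0$. So $w=\tilde w$.
\end{proof}

By \eqref{eq:rel}, for every real $b$,
\begin{equation}\label{eq:scale}
\big\||P|^{-\sigma}T_bf\big\|_2=e^{-\sigma b}\big\||P|^{-\sigma}f\big\|_2.
\end{equation}
Applying Theorem \ref{th:hardy} to $T_{-b}f$, we get for smooth $f\in L_0^2(Z)$
\begin{equation}\label{eq:hardy2}
\big\||P|^{-\sigma}f\big\|_2\ll e^{-\sigma b}\big(\|f\|_2+e^b\|Qf\|_2\big).
\end{equation}

\subsection{Products of translates}

In this subsection, all functions are bounded and have bounded derivatives of all orders along $\SL_2(\bR)$. Put
$$
\|\psi\|_*:=\|\psi\|_\infty+\|P\psi\|_\infty+\|Q\psi\|_\infty+\|PQ\psi\|_\infty,\qquad\mathcal A_Lf:=\frac1L\int_0^Lf\circ u(x)\,dx.
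$$

\begin{proposition}\label{p:prod}
Let $b_1\ge\cdots\ge b_k$ be real numbers and $F_l:=\prod_{s=1}^l\psi_s\circ g_{b_s}$. Suppose that $\rho(F_l)=0$ for $1\le l<k$. Then
$$
|\rho(F_k)|\le C_\sigma^k\,e^{-\sigma(b_1-b_k)}\prod_{s=1}^k\|\psi_s\|_*.
$$
If also $\rho(F_k)=0$, then for every $L>0$,
$$
\|\mathcal A_LF_k\|_2\le C_\sigma^k\,(Le^{b_1})^{-\sigma}\prod_{s=1}^k\|\psi_s\|_*.
$$
\end{proposition}

\begin{proof}
Multiplication by $\bar\psi$ has norm at most $\|\psi\|_\infty+\|P\psi\|_\infty$, both on $L^2(Z)$ and for the norm $\|\langle P\rangle f\|_2$. By interpolation and duality, multiplication by $\psi$ obeys the same bound for the norm $\|\langle P\rangle^{-\sigma}f\|_2$. We apply this to $\psi$ and to $Q\psi$. The Leibniz rule then gives
\begin{equation}\label{eq:mult}
\cN(\psi f)\le\|\psi\|_*\,\cN(f).
\end{equation}
If $\rho(f)=0$ and $b\ge0$, then \eqref{eq:rel}, \eqref{eq:scale} and Theorem \ref{th:hardy} give
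\begin{equation}\label{eq:contr}
\cN(T_bf)\le e^{-\sigma b}\big\||P|^{-\sigma}f\big\|_2+e^{-b}\|\langle e^bP\rangle^{-\sigma}Qf\|_2\ll e^{-\sigma b}\cN(f).
\end{equation}
The functions $f_l:=T_{-b_l}F_l$ satisfy $f_1=\psi_1$ and $f_{l+1}=\psi_{l+1}\,T_{b_l-b_{l+1}}f_l$, and they have mean zero for $l<k$. Since $\cN(1)=1$, alternating \eqref{eq:mult} and \eqref{eq:contr} yields
$$
\cN(f_k)\le C_\sigma^k\,e^{-\sigma(b_1-b_k)}\prod_{s=1}^k\|\psi_s\|_*.
$$
The first claim follows from $|\rho(f_k)|\le\cN(f_k)$. For the second, the spectral theorem and the inequality $|(e^{\mathrm iy}-1)/y|\le2|y|^{-\sigma}$ give
$$
\|\mathcal A_LF_k\|_2\le2L^{-\sigma}\big\||P|^{-\sigma}F_k\big\|_2=2(Le^{b_k})^{-\sigma}\big\||P|^{-\sigma}f_k\big\|_2,
$$
and we apply Theorem \ref{th:hardy} once more.
\end{proof}

Now let $r\ge2$, $t_1,\ldots,t_r\in A$, and $\varphi_s\in C_b^\infty(X)$ with $\|\varphi_s\|_{C^2}\le1$. For $S\subset[r]$ we define a function on $X^r$ by
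\begin{equation}\label{eq:Phi}
\Phi_S:=\prod_{s\in S}\widetilde\varphi_s\circ a(t_s),\qquad\hbox{so that }|\Phi_S|\le1.
\end{equation}

\begin{corollary}\label{cor:prod}
Let $I$ be admissible and let $i\ne j$ belong to $I$. Then
$$
|\mu_I^r(\Phi_{[r]})|\le C_\sigma^r\,e^{-\sigma\osc\alpha_{ij}}.
$$
If $\emptyset\ne S\subsetneq[r]$, $b:=\max_{s\in S}\alpha_{ij}(t_s)$, and $\mathcal A_L$ is the average along $u_{ij}$, then
$$
\|\mathcal A_L\Phi_S\|_{L^2(\mu_I^r)}\le C_\sigma^r\,(Le^b)^{-\sigma}.
$$
\end{corollary}

\begin{proof}
Identify $S_{ij}$ with $\SL_2(\bR)$ so that $u=u_{ij}$ and $\bar u=u_{ji}$. Write $a(t_s)=z_sg_{b_s}$ with $b_s:=\alpha_{ij}(t_s)$. Then $z_s$ commutes with $S_{ij}$, so $\psi_s:=\widetilde\varphi_s\circ z_s$ satisfies $\|\psi_s\|_*\le4$, however large $z_s$ is. We restrict the $\psi_s$ to $X_I^r$ and order them by decreasing $b_s$. By Lemma \ref{l:good}, every product of fewer than $r$ of the functions $\psi_s\circ g_{b_s}$ has mean zero. Lemma \ref{l:temp} and Proposition \ref{p:prod} complete the proof.
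\end{proof}

Theorem \ref{th:C} follows from Lemma \ref{l:good} and the case $I=[d]$ of this corollary. From now on we take $\sigma=1/3$.

\section{Comparison of homogeneous measures}\label{sec:compare}

Let
$$
\delta:=\frac1{6d^3}.
$$
The point of the next lemma is that it requires no bound on $E_{pq}\Phi$ for $E_{pq}\in\fg_I$, other than $E_{ji}$.

\begin{lemma}\label{l:compare}
Let $I\subset J$, with $I$ admissible or empty and $J$ admissible. Let $i\ne j$ belong to $J$, and let $M\ge0$. Suppose that $\Phi\in C_b^\infty(X)$ satisfies
\begin{itemize}
\item $\|\Phi\|_\infty\le K$ and $\|(E_{pp}-E_{qq})\Phi\|_\infty\le K$ for all $p,q$;
\item $\|E_{pq}\Phi\|_\infty\le K$ whenever $E_{pq}\in\fg_J\setminus\fg_I$;
\item $\|E_{ji}\Phi\|_\infty\le Ke^{-M}$.
\end{itemize}
Then $|\mu_I(\Phi)-\mu_J(\Phi)|\ll Ke^{-\delta M}$.
\end{lemma}

\begin{proof}
We may assume that $\eps:=e^{-M/(6d^2)}$ is small. Choose a smooth probability density $\kappa$ on $G_J$, supported in the $\eps$-ball around the identity, such that $\kappa$ and its first derivatives are $O(\eps^{-d^2})$. Put
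$$
\Phi^\kappa(y):=\int_{G_J}\Phi(gy)\kappa(g)\,dg.
$$
The directions in the first two hypotheses span a space containing a complement $\mathfrak v$ of $\fg_I$ in $\fg_J$. Each $g$ in the support of $\kappa$ can be written as $\exp(W)g'$, with $W\in\mathfrak v$, $\|W\|\ll\eps$ and $g'\in G_I$. Since $\mu_I$ is $G_I$-invariant,
\begin{equation}\label{eq:thick}
\mu_I(\Phi^\kappa)=\mu_I(\Phi)+O(K\eps).
\end{equation}

Let $\lambda_1(y)$ be the length of a shortest non-zero vector of the lattice $y$. By Minkowski's second theorem, $y$ has $d$ independent vectors of length $O(\lambda_1(y)^{1-d})$. If $gy=y$ and $g\ne e$, then $g$ moves one of them by a non-zero lattice vector, so $\|g-e\|\gg\lambda_1(y)^d$. Therefore $g\mapsto gy$ is injective on the $\eps$-ball as soon as $\lambda_1(y)\ge C\eps^{1/d}$.

The remaining points of $X_I$ have small measure. Indeed, let $g\in G_I$ have middle block $g_0$. If $w\in\bZ^d$ and $0<\|gw\|<1$, then the $I_\dn$-component of $w$ vanishes and its $I$-component does not. So the $I$-component of $gw$ is a non-zero vector of $g_0\bZ^{|I|}$. This is impossible for $I=\emptyset$, and otherwise Siegel's mean value formula applies. In both cases
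\begin{equation}\label{eq:cusp}
\mu_I\big(\{\lambda_1<C\eps^{1/d}\}\big)\ll\eps^{1/d}.
\end{equation}

Let $y\in X_I$ with $\lambda_1(y)\ge C\eps^{1/d}$. Then $\Phi^\kappa(y)=\mu_J(\Phi\kappa_y)$ for a smooth probability density $\kappa_y$ on $X_J$ with $\|\kappa_y\|_2+\|E_{ij}\kappa_y\|_2\ll\eps^{-d^2}$. We apply \eqref{eq:hardy2} to the action of $S_{ij}$ on $X_J$, with $f:=\Phi-\mu_J(\Phi)$ and $b:=M$. This gives
$$
|\Phi^\kappa(y)-\mu_J(\Phi)|\le\big\||P|^{-1/3}f\big\|_2\,\big\||P|^{1/3}\kappa_y\big\|_2\ll Ke^{-M/3}\eps^{-d^2}=Ke^{-M/6}.
$$
Together with \eqref{eq:thick}, \eqref{eq:cusp} and $\eps^{1/d}=e^{-\delta M}$, this proves the lemma.
\end{proof}

\section{A proposition about weights}\label{sec:weight}

Suppose that the roots inside $I$ are nearly constant on our tuple. We show that the largest root leading out of $I$ provides a set $J$ to which Lemma \ref{l:compare} applies, for the parameters at which this root is nearly maximal.

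\begin{proposition}\label{p:weights}
Let $I\ne[d]$ be admissible or empty, let $h\ge0$, and let $t_1,\ldots,t_r\in A^+$ with $r\ge1$. Suppose that $\osc\alpha_{pq}\le h$ for all $p,q\in I$. Then there are an admissible set $J\supsetneq I$, indices $i\ne j$ in $J$ with $E_{ij}\in\fg_I$, and $M\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] We have $D\le2M+h$, and $t_s^{(p)}\le2M$ for all $s$ and all $p\notin I$.
\item[(b)] Let
$$
S:=\big\{s:\,\alpha_{ij}(t_s)\ge{\max}_{s'}\,\alpha_{ij}(t_{s'})-2h\big\}.
$$
Let $k\ge1$, and let $\psi_s\in C_b^\infty(X^k)$, $s\in S$, be bounded by $1$ and have $C^1$-norm at most $K\ge1$ in each of the $k$ variables. Then $\Psi:=\prod_{s\in S}\psi_s\circ a(t_s)$ satisfies
$$
|\mu_I^k(\Psi)-\mu_J^k(\Psi)|\ll krKe^{3h-\delta M}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
If $I=\emptyset$, put $v:=0$ and $\mathcal R:=I_\up\times I_\dn$. Otherwise put
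$$
\mathcal R:=(I_\up\times I)\cup(I\times I_\dn),\qquad c_s:=\frac1{|I|}\sum_{p\in I}\tau_p(t_s),
$$
and define $v\in A$ by $\tau_p(v):=\tau_p(t_1)-c_1$ for $p\in I$ and $\tau_p(v):=0$ for $p\notin I$. In both cases $a(v)\in G_I$. Let $t_s':=t_s-v$. For $p,q\in I$ we have $\alpha_{pq}(t_1')=0$, so that $|\alpha_{pq}(t_s')|\le h$ for all $s$. Set
$$
M:=\max\{\alpha_{pq}(t_s'):\,(p,q)\in\mathcal R,\ s\in[r]\}.
$$
Let $(i,j)\in\mathcal R$ attain the maximum, and let $J:=I\cup\{i,j\}$. Then $J$ is admissible, $J\ne I$, and $E_{ij}\in\fg_I$.

\medskip
\noindent{\sc Step I:} {\it Proof of {\rm(a)}.}

If $I=\emptyset$, all coordinates of all $t_s$ lie in $[0,M]$, and (a) is clear. Let $I\ne\emptyset$. Averaging the roots from $\mathcal R$ over the index that lies in $I$, we get
\begin{equation}\label{eq:avg}
t_s^{(p)}-c_s\le M\quad(p\in I_\up),\qquad t_s^{(p)}+c_s\le M\quad(p\in I_\dn).
\end{equation}
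We claim that $|c_s|\le M$. The numbers $\tau_p(t_s)$ sum to zero, and they are non-negative on $I_\up$ and non-positive on $I_\dn$. Hence $c_s<0$ forces $I_\up\ne\emptyset$, and $c_s>0$ forces $I_\dn\ne\emptyset$. If $c_s=0$, we use that one of the two sets is non-empty. In each case the claim follows from \eqref{eq:avg}.

It follows that $M\ge0$ and that $0\le t_s^{(p)}\le2M$ for $p\notin I$. For $p\in I$, averaging $\alpha_{pq}$ over $q\in I$ gives
$$
|\tau_p(t_s)-\tau_p(t_{s'})|\le|c_s-c_{s'}|+h\le2M+h.
$$
This proves (a).

\medskip
\noindent{\sc Step II:} {\it Proof of {\rm(b)}.}

Both measures are $a(v)$-invariant, so we may replace $t_s$ by $t_s'$ in $\Psi$. For $s\in S$ we have $\alpha_{ij}(t_s')\ge M-2h$. An elementary matrix in $\fg_J\setminus\fg_I$ is either $E_{pi}$ with $i\notin I$ and $p\notin J_\dn$, or $E_{jq}$ with $j\notin I$ and $q\notin J_\up$.

In the first case, either $p=j$, or $p,j\in I$, or $(p,j)\in\mathcal R$. Thus $\alpha_{pj}(t_s')\le M+h$, and
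$$
\alpha_{pi}(t_s')=\alpha_{pj}(t_s')-\alpha_{ij}(t_s')\le3h\quad\hbox{for }s\in S.
$$
In the second case, $\alpha_{jq}=\alpha_{iq}-\alpha_{ij}$ is bounded in the same way. Finally, $\alpha_{ji}(t_s')\le2h-M$ for $s\in S$.

By \eqref{eq:deriv} and the Leibniz rule, $\Psi$ satisfies the hypotheses of Lemma \ref{l:compare} in each variable separately, with $rKe^{3h}$ in place of $K$. We replace $\mu_I$ by $\mu_J$ in one variable at a time.
\end{proof}

\section{Proof of the cumulant estimate}\label{sec:proofB}

\noindent{\sc Step I:} {\it Smooth functions.}

Let $\varphi_s\in C_b^\infty(X)$ with $\|\varphi_s\|_{C^2}\le1$, let $t_s\in A^+$, and define $\Phi_S$ by \eqref{eq:Phi}. Put
$$
h:=\delta D/24.
$$
We claim that for every $I$, admissible or empty,
\begin{equation}\label{eq:claim}
|\mu_I^r(\Phi_{[r]})|\le C^re^{-h/3}.
\end{equation}
This is trivial when $D=0$, so assume $D>0$. We use downward induction on $|I|$. The constant $C$ is enlarged at most $d$ times.

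\medskip
\noindent{\sc Case 1:} {\it $\osc\alpha_{pq}>h$ for some $p,q\in I$.}

Then \eqref{eq:claim} follows from Corollary \ref{cor:prod}. This case always occurs for $I=[d]$, since $h<D$.

\medskip
Outside {\sc Case 1}, Proposition \ref{p:weights} provides $J$, $i$, $j$, $M$ and $S$. By part (a), $M\ge(D-h)/2\ge D/4$, so that
$$
\delta M\ge6h.
$$

\noindent{\sc Case 2:} {\it $S=[r]$.}

By part (b) with $k=r$ and $K=1$,
$$
\mu_I^r(\Phi_{[r]})=\mu_J^r(\Phi_{[r]})+O(r^2e^{-3h}),
$$
and the inductive hypothesis applies to $J$.

\medskip
\noindent{\sc Case 3:} {\it $S\ne[r]$.}

Put $u:=u_{ij}$, $b_s:=\alpha_{ij}(t_s)$, $b:=\max_sb_s$ and $L:=e^{h-b}$. For $s\notin S$ we have $b_s<b-2h$. So by \eqref{eq:deriv},
$$
\|\Phi_{S^c}\circ u(x)-\Phi_{S^c}\|_\infty\le re^{-h}\quad\hbox{for }0\le x\le L.
$$
Since $u(x)\in G_I$, averaging over $x$ gives
\begin{equation}\label{eq:cs}
|\mu_I^r(\Phi_{[r]})|\le\big|\mu_I^r\big((\mathcal A_L\Phi_S)\,\Phi_{S^c}\big)\big|+re^{-h}\le\|\mathcal A_L\Phi_S\|_{L^2(\mu_I^r)}+re^{-h}.
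\end{equation}
The function $|\mathcal A_L\Phi_S|^2$ is the average, over $x,x'\in[0,L]$, of $\prod_{s\in S}\psi_s\circ a(t_s)$, where
$$
\psi_s:=\big(\widetilde\varphi_s\circ u(e^{b_s}x)\big)\cdot\overline{\big(\widetilde\varphi_s\circ u(e^{b_s}x')\big)}.
$$
As $e^{b_s}L\le e^h$, part (b) applies with $K\ll e^{2h}$, by \eqref{eq:deriv}. Hence
$$
\|\mathcal A_L\Phi_S\|_{L^2(\mu_I^r)}^2=\|\mathcal A_L\Phi_S\|_{L^2(\mu_J^r)}^2+O(r^2e^{5h-6h}).
$$
The set $S$ is non-empty and proper, and $i,j\in J$. So Corollary \ref{cor:prod} gives $\|\mathcal A_L\Phi_S\|_{L^2(\mu_J^r)}\le C^re^{-h/3}$. In view of \eqref{eq:cs}, this proves \eqref{eq:claim}.

\medskip
Taking $I=\emptyset$ in \eqref{eq:claim} and using Lemma \ref{l:good}, we conclude that for all $\varphi_s\in C_b^\infty(X)$,
\begin{equation}\label{eq:C2}
\big|\Cum_\nu\big(\varphi_1\circ a(t_1),\ldots,\varphi_r\circ a(t_r)\big)\big|\le C^rr!\,e^{-D/(432d^3)}\prod_{s=1}^r\|\varphi_s\|_{C^2}.
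\end{equation}

\medskip
\noindent{\sc Step II:} {\it H\"older functions.}

Smoothing all the functions at a single scale would divide the exponent by $r$, so we use all scales. Let $\|\varphi_s\|_{(\theta)}\le1$. Taking differences of the smoothings \eqref{eq:smooth} at the scales $e^{-k}$, we write $\varphi_s=\sum_{k\ge0}\varphi_{s,k}$ with
$$
\|\varphi_{s,k}\|_\infty\ll e^{-\theta k}\quad\hbox{and}\quad\|\varphi_{s,k}\|_{C^2}\ll e^{2k}.
$$
Given $k_1,\ldots,k_r\ge0$ with sum $k$, Lemma \ref{l:good} and \eqref{eq:C2} bound the cumulant of the functions $\varphi_{s,k_s}\circ a(t_s)$ by
$$
C^rr!\,\min\big(e^{-\theta k},\,e^{2k-D/(432d^3)}\big)\le C^rr!\,e^{-\theta D/(2592d^3)}e^{-\theta k/2}.
$$
Here we took the geometric mean with weights $1-\theta/6$ and $\theta/6$. The sum of $e^{-\theta k/2}$ over all $k_1,\ldots,k_r$ is at most $(3/\theta)^r$. This completes the proof of Theorem \ref{th:B}.\qed

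\section{Proof of the decorrelation estimate}\label{sec:proofA}

Expanding moments in cumulants, one deduces from Theorem \ref{th:B} a version of Theorem \ref{th:bfg} with exponent $\theta/(3000d^3)$. Its constant grows factorially in $r$. To get the linear constant of Theorem \ref{th:A}, we separate one factor from all the others with at most $mn$ applications of Cauchy--Schwarz.

In the next two lemmas, $t\in A^+$, $\rho:=a(t)_*\nu$, $T\ge0$, and
$$
\mathcal E:=\{(i,j):\,i\le m<j,\ \min(t^{(i)},t^{(j)})\ge T\}.
$$
We assume that $\mathcal E\ne\emptyset$. Note that $\rho$ is invariant under the abelian group $G_\emptyset$.

\begin{lemma}\label{l:two}
For $(i,j)\in\mathcal E$, $|x|\ge1$ and $\psi\in C_b^\infty(X)$,
$$
\big|\rho\big((\psi\circ u_{ij}(x))\,\psi\big)-\rho(\psi)^2\big|\ll\big(|x|^{-2/3}+x^2e^{-\delta T/2}\big)\|\psi\|_{C^1}^2.
$$
\end{lemma}

\begin{proof}
Starting from $I=\emptyset$, we apply Proposition \ref{p:weights} with $r=k=1$ and $h=0$, until $I$ contains the given indices $i$ and $j$. At each step $M\ge T/2$, by part (a). We obtain an admissible $I\ni i,j$ such that $\rho':=a(t)_*\mu_I$ satisfies
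$$
|\rho(f)-\rho'(f)|\ll e^{-\delta T/2}\|f\|_{C^1}\quad\hbox{for all }f\in C_b^\infty(X).
$$
By \eqref{eq:deriv}, it remains to prove the lemma for $\rho'$, without the second term.

We have $\rho'=z_*\mu_I$ with $z$ commuting with $S_{ij}$, so the action of $S_{ij}$ on $(X,\rho')$ is tempered. Write $u_{ij}(x)=k_1g_bk_2$ with $k_1,k_2\in\operatorname{SO}(2)$ and $e^{b/2}\ge|x|$. Put $f:=\psi-\rho'(\psi)$. By \eqref{eq:scale} and Theorem \ref{th:hardy},
\begin{align*}
\big|\rho'\big((f\circ u_{ij}(x))f\big)\big|&\le e^{-b/3}\big\||P|^{-1/3}(f\circ k_1)\big\|_2\,\big\||P|^{1/3}(f\circ k_2^{-1})\big\|_2\\
&\ll|x|^{-2/3}\|\psi\|_{C^1}^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:box}
There is $c=c(m,n)>0$ with the following property. Let $\varphi\in C_b^\infty(X)$ be real, with $\rho(\varphi)=0$, $|\varphi|\le1$ and $\|\varphi\|_{C^1}\le K$, where $K\ge1$. Let $\Psi_{ij}\in C_b^\infty(X)$, $(i,j)\in\mathcal E$, be bounded by $1$. Then
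$$
\Big|\rho\Big(\varphi\prod_{(i,j)\in\mathcal E}\Psi_{ij}\Big)\Big|\ll Ke^{-cT}+e^{T/2}\sum_{(i,j)\in\mathcal E}\|E_{ij}\Psi_{ij}\|_\infty.
$$
\end{lemma}

\begin{proof}
Number the pairs in $\mathcal E$ by $l=1,\ldots,k$, and write $u_l$ and $\Psi_l$ accordingly. Define $L_0,\ldots,L_k\ge1$ by $L_k:=e^{\delta T/6}$ and $L_l=L_{l-1}^{15}$. Let $x_l,x_l'$ be independent and uniform on $[0,L_l]$, and put $u(x):=u_1(x_1)\cdots u_k(x_k)$. By invariance, our integral equals
$$
\int_X\mathbb E\Big[\varphi(u(x)z)\prod_{l=1}^k\Psi_l(u(x)z)\Big]\,d\rho(z).
$$
For each $l$, we set $x_l=0$ in the factor $\Psi_l$. The resulting error is covered by the second term of the claimed bound, since $L_l\le e^{T/2}$.

Now the $l$-th factor does not depend on $x_l$. We apply Cauchy--Schwarz once for each $x_l$ (the box norm inequality, see \cite{Gow}), and then Jensen's inequality in $z$. This bounds the integral by $(\mathbb E\,\rho(\psi_k))^{1/2^k}$, where
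$$
\psi_0:=\varphi,\qquad\psi_l:=\big(\psi_{l-1}\circ u_l(x_l)\big)\big(\psi_{l-1}\circ u_l(x_l')\big).
$$
Each $\psi_l$ is a product of $2^l$ translates of $\varphi$ by elements of $G_\emptyset$ with entries at most $L_l$. Thus $|\psi_l|\le1$ and $\|\psi_l\|_{C^1}\ll L_l^2K$.

Outside an event of probability $O(1/L_0)$, we have $|x_l-x_l'|\ge L_l^{1/2}$ for all $l$. Since $L_k^2e^{-\delta T/2}=1/L_k$, Lemma \ref{l:two} then gives
$$
\rho(\psi_l)=\rho(\psi_{l-1})^2+O\big(L_l^{-1/3}L_{l-1}^4K^2\big)=\rho(\psi_{l-1})^2+O(K^2/L_0).
$$
As $\rho(\psi_0)=0$ and $|\rho(\psi_l)|\le1$, it follows that $\mathbb E\,\rho(\psi_k)\ll K^2/L_0$. This proves the lemma with $c:=\delta/(6\cdot30^{mn})$.
\end{proof}

\begin{lemma}\label{l:pair}
Let $\gamma:=1/(2d^2)$. Suppose that $t,t'\in A^+$ and $\sum_pt^{(p)}\ge\sum_pt'^{(p)}$. Then there are $i\le m<j$ such that
$$
\min\big(t^{(i)},\,t^{(j)},\,\alpha_{ij}(t-t')\big)\ge\gamma\|t-t'\|.
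$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $w:=t-t'$ has norm $1$. The first $m$ coordinates of $w$ have a non-negative sum, and so do the last $n$. Hence some coordinate is at least $1/d$. By symmetry, say $w^{(i)}\ge1/d$ with $i\le m$.

Then $t^{(i)}\ge1/d$, so $\sum_{j>m}t^{(j)}\ge1/d$, and some $j>m$ has $t^{(j)}\ge\gamma$. The other indices $j>m$ have $w^{(j)}\le t^{(j)}<\gamma$. If every $j>m$ with $t^{(j)}\ge\gamma$ had $w^{(j)}<-1/(2d)$, we would get $\sum_{j>m}w^{(j)}<n\gamma-1/(2d)<0$. So one of them satisfies $\alpha_{ij}(w)=w^{(i)}+w^{(j)}\ge1/(2d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
We may assume that $\Delta\ge1$, and we order the $t_s$ by decreasing sum of coordinates. Suppose first that $\varphi_s\in C_b^\infty(X)$, $|\varphi_s|\le1$ and $\|\varphi_s\|_{C^1}\le K$, with $K\ge1$. Put $F_s:=\varphi_s\circ a(t_s)$. By telescoping,
\begin{equation}\label{eq:tel}
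\Big|\nu\Big(\prod_sF_s\Big)-\prod_s\nu(F_s)\Big|\le\sum_{s<r}\Big|\nu\Big(\big(F_s-\nu(F_s)\big)\prod_{s'>s}F_{s'}\Big)\Big|.
\end{equation}
Fix $s<r$, and take $t:=t_s$ and $T:=\gamma\Delta$. Lemma \ref{l:pair} assigns to each $s'>s$ a pair $(i,j)\in\mathcal E$ with $\alpha_{ij}(t_{s'}-t_s)\le-\gamma\|t_s-t_{s'}\|$. Let $\Psi_{ij}$ be the product of the functions $\varphi_{s'}\circ a(t_{s'}-t_s)$ assigned to $(i,j)$.

We apply Lemma \ref{l:box} to the real and imaginary parts of $(\varphi_s-\rho(\varphi_s))/2$. By \eqref{eq:deriv}, the $s$-th term of \eqref{eq:tel} is
$$
\ll Ke^{-c\gamma\Delta}+Ke^{\gamma\Delta/2}\sum_{s'>s}e^{-\gamma\|t_s-t_{s'}\|}
\le Ke^{-c\gamma\Delta}+Ke^{-\gamma\Delta/4}\sum_{s'>s}e^{-\gamma\|t_s-t_{s'}\|/4}.
$$
The last sum is $O(1)$, because the parameters are $1$-separated. Hence \eqref{eq:tel} is $O(rKe^{-c\gamma\Delta})$.

For H\"older functions, we normalize so that $\|\varphi_s\|_\infty=1$, and we replace $\varphi_s$ by $\varphi_s^\eps$. By \eqref{eq:smooth}, the left-hand side of \eqref{eq:tel} is
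$$
\ll\eps^\theta\sum_s\|\varphi_s\|_{(\theta)}+r\eps^{-1}e^{-c\gamma\Delta}.
$$
Since $r\le\sum_s\|\varphi_s\|_{(\theta)}$, the choice $\eps:=e^{-c\gamma\Delta/2}$ proves the theorem with $\eta:=c\gamma/2$.
\end{proof}

\section{Sharpness and normal approximation}\label{sec:last}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
(a) Fix a real $\varphi\in C_c^\infty(X)$ with $\mu$-variance $1$. Put
$$
\varphi_s:=\varphi-\nu(\varphi\circ a(t_s))\quad(s\ge2),\qquad\varphi_1:=\prod_{s=2}^r\varphi_s\circ a(t_s-t_1).
$$
By \eqref{eq:holder}, composition with $a(t)$ multiplies the H\"older norm by at most $e^{2\theta\|t\|}$. The H\"older seminorm satisfies the Leibniz inequality, so $\prod_s\|\varphi_s\|_{(\theta)}\ll_re^{2\theta D}$.

The functions $F_s:=\varphi_s\circ a(t_s)$ satisfy $F_1=F_2\cdots F_r$, and $\nu(F_s)=0$ for $s\ge2$. A partition with at least two blocks has a block not containing $1$. By Theorem \ref{th:A}, the moment of this block is $O_r(e^{-\eta\Delta})$. Using that theorem once more,
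$$
\Cum_\nu(F_1,\ldots,F_r)=\nu(F_2^2\cdots F_r^2)+O_r(e^{-\eta\Delta})=\prod_{s=2}^r\nu(F_s^2)+O_r(e^{-\eta\Delta}).
$$
By Theorem \ref{th:km}, this is at least $1/2$ once $\Delta$ and all $\lfloor t_s\rfloor$ are large in terms of $r$.

(b) Take all $t_s=0$, and all $\varphi_s$ equal to one real $\varphi\in C_c^\infty(X)$ that is not constant on $Y$. The entire function $z\mapsto\nu(e^{z\varphi})$ has exponential type and is not of the form $e^{cz}$. By Hadamard's theorem it has a zero. So its logarithm $\sum_r\Cum_\nu(\varphi,\ldots,\varphi)z^r/r!$ has a finite radius of convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
Here constants may depend on $\theta$ and $v$. Since $\dim A=d-1$, at most $N(Ck^{d-1})^{r-1}$ tuples in $\mathcal T^r$ have diameter less than $k$, for each integer $k\ge1$. By multilinearity and Theorem \ref{th:B}, for $r\ge2$ the $r$-th cumulant of our sum has absolute value at most
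$$
NC^rr!\sum_{k\ge1}k^{(d-1)r}e^{-\theta(k-1)/(3000d^3)}\le NC_1^r\,(r!)^d.
$$
After standardization, the cumulants of order $r\ge3$ are therefore bounded by $(r!)^d/R^{r-2}$ with $R\gg\sqrt N$. By a theorem of Rudzkis, Saulis and Statulevi\v cius (\cite[Corollary~2.1]{SS}, see also \cite{DJS}), a standardized variable whose cumulants of order $r\ge3$ are bounded by $(r!)^{1+\beta}/R^{r-2}$ is within Kolmogorov distance $O_\beta(R^{-1/(1+2\beta)})$ of the standard normal law. We take $\beta=d-1$.
\end{proof}

\end{document}
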